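\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbf D}\newcommand{\bT}{\mathbf T}\newcommand{\bL}{\mathbf L}
\newcommand{\CA}{\mathcal A}\newcommand{\CE}{\mathcal E}\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}\newcommand{\CJ}{\mathcal J}\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\BB}{\mathbb B}\newcommand{\BE}{\mathbb E}\newcommand{\BF}{\mathbb F}
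\newcommand{\BG}{\mathbb G}\newcommand{\BH}{\mathbb H}\newcommand{\BP}{\mathbb P}
\newcommand{\pd}{\partial}\newcommand{\ol}{\overline}\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\DV}{Div}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the free boundary problem of the Navier--Stokes equations\\
in bounded domains at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations with a free surface and no surface tension in a bounded domain of $\R^N$, $N\ge2$. For every finite $q>N$ we prove local well-posedness for arbitrary data in the critical space $B^{N/q-1}_{q,1}$, in domains of the critical class $B^{1+N/q}_{q,1}$. Small data without angular momentum give global, exponentially decaying solutions. Both hypotheses on the data are sharp. In every critical space $B^{N/p-1}_{p,r}$ with $r>1$ or $p=\infty$, the free surface does not depend continuously in $C^1$ on the data. A small angular momentum $\bL\ne0$ produces a strain of order one in time $|\bL|^{-2}$, unless the drop is one of an explicit family of ellipsoids. Moreover, there is a smooth drop which develops a splash singularity however slowly it is set rotating about a given axis.
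\end{abstract}

\section{Introduction}
This paper concerns a finite mass of viscous incompressible fluid with a free surface on which no surface tension acts. Let $\Omega$ be a bounded domain in $\R^N$, $N\ge2$, whose boundary is the union of two disjoint closed sets $S\neq\emptyset$ and $\Gamma$. The wall $\Gamma$ may be empty. We seek domains $\Omega_t$ with boundary $S_t\cup\Gamma$, a velocity $v$ and a pressure $\pi$ such that $S_t$ is carried by the fluid particles and
\begin{equation}\label{ns}
\begin{gathered}
\pd_tv+(v\cdot\nabla)v-\DV\bT(v,\pi)=0,\quad \dv v=0\quad\text{in }\Omega_t,\\
\bT(v,\pi)n_t|_{S_t}=0,\quad v|_\Gamma=0,\quad \Omega_0=\Omega,\quad v|_{t=0}=v_0 .
\end{gathered}
\end{equation}
Here $\bT(v,\pi)=\mu\bD(v)-\pi I$, $\bD(v)=\nabla v+(\nabla v)^\top$, $\mu>0$ is a constant, and $n_t$ is the outer unit normal. The problem is invariant under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$, for which the spaces $B^{N/p-1}_{p,r}$ of initial data are critical.

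The work closest to ours falls into two groups.

(1) \emph{Bounded domains.} Solonnikov \cite{So} proved global existence for small data orthogonal to the rigid motions. Shibata \cite{S15} proved the local and the global theorem in the maximal $L_p$-$L_q$ class. He assumes that $2<p<\infty$, $N<q<\infty$, that the boundary is of class $W^{2-1/q}_q$, and that $v_0\in B^{2(1-1/p)}_{q,p}$. The global theorem also assumes smallness and, when $\Gamma=\emptyset$, the same orthogonality. These data have more than one derivative in $L_q$. Splash singularities were constructed by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CC} and by Coutand and Shkoller \cite{CS}, who prescribe a closing velocity and then take the initial gap small.

(2) \emph{The flat half-space.} Global solutions for small data in $\dot B^{N/q-1}_{q,1}(\R^N_+)$ were obtained by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} for $N\ge3$ and $N-1<q<N$, by Ogawa and Shimizu \cite{OS} for $N-1<q<2N-1$, and by Shibata and Watanabe \cite{SW} for $N-1<q<2N$. The bound $q<2N$ is the limit of the product law used in Lagrangian coordinates. For large data, \cite{SW} gives local existence at subcritical regularity.

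Our purpose is to find the optimal form of the theorems of \cite{S15} in bounded domains. We lower the regularity of both the velocity and the boundary to the critical level, for all $q<\infty$ and, locally in time, for data of any size. We then show that no other critical Besov space can be used, and that the orthogonality to rotations cannot be removed.

We fix the domain by the harmonic extension of the motion of the boundary particles, a device that goes back to Beale \cite{Be}. The resulting coefficients are rough only at the boundary. By Hardy's inequality they are multipliers on $B^{N/q-1}_{q,1}$ for every $q<\infty$, which removes the restriction $q<2N$. Maximal $L_1$ regularity is deduced from the $L_q$ resolvent estimate of \cite{S13} by real interpolation, following the principle of Da Prato and Grisvard \cite{DG} as used in \cite{DM,DHMT,SW}. The treatment of rough boundaries by multipliers is due to Maz'ya and Shaposhnikova \cite{MS}; see Breit and Gaudin \cite{BG} for the no-slip Stokes problem. For a rotating drop we identify the slow motion driven by the centrifugal force. The use of nearly touching domains is borrowed from \cite{CC,CS}. The counterexample in $B^{-1}_{\infty,1}$ uses the transfer from high to low frequencies of Bourgain and Pavlovi\'c \cite{BP} and Wang \cite{Wa}.

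We close with some notation. We write $q'=q/(q-1)$, $(\nabla u)_{ij}=\pd_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\DV F)_i=\sum_j\pd_jF_{ij}$. Besov spaces on domains are defined by restriction, and scalar and vector valued spaces are denoted alike. When the time interval is clear, $L_pE$ and $W^1_pE$ stand for the usual spaces of $E$-valued functions. The brackets $\la\cdot,\cdot\ra$ extend the $L_2$ pairing. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Main results}
Throughout the paper $N<q<\infty$.

\begin{dfn}
We call $\Omega$ a $B^{1+N/q}_{q,1}$ domain if there are a bounded $C^\infty$ domain $D$ and a $C^1$ diffeomorphism of $\ol D$ onto $\ol\Omega$ which belongs to $B^{1+N/q}_{q,1}(D)$.
\end{dfn}

This class scales like the Lipschitz class. It contains every bounded $C^{1,\alpha}$ domain when $q>N/\alpha$. The space of initial data is
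\[
\CJ_q(\Omega)=\{v\in B^{N/q-1}_{q,1}(\Omega)\mid \la v,\nabla\varphi\ra=0\text{ for all }\varphi\in B^{2-N/q}_{q',\infty}(\Omega)\text{ with }\varphi|_S=0\}.
\]

\begin{dfn}\label{d:sol}
A triple $(\Omega_t,v,\pi)$ is a solution on $[0,T]$ if there is a map $X\in W^1_1((0,T),B^{1+N/q}_{q,1}(\Omega))$ with the following properties.
\begin{itemize}
\item[(i)] $X(0)=\id$, each $X(t)$ is a $C^1$ diffeomorphism of $\ol\Omega$ onto $\ol{\Omega_t}$, and $\pd_tX=v\circ X$ on $\pd\Omega$.
\item[(ii)] $v\circ X\in L_1B^{1+N/q}_{q,1}(\Omega)\cap L_2B^{N/q}_{q,1}(\Omega)$ and $\pi\circ X\in L_1B^{N/q}_{q,1}(\Omega)$.
\item[(iii)] The differential equations and the initial condition in \eqref{ns} hold in the sense of distributions, and the boundary conditions hold pointwise for almost every $t$.
\end{itemize}
\end{dfn}

The map $X$ may be the Lagrangian flow, but only its boundary values are prescribed.

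\begin{thm}\label{t:loc}
Let $\Omega$ be a $B^{1+N/q}_{q,1}$ domain and $v_0\in\CJ_q(\Omega)$. Then \eqref{ns} has a solution on some interval $[0,T]$, and solutions are unique on every interval. The same $T$ serves for all data near $v_0$, and $X$ can be chosen to depend Lipschitz continuously on the data in the norm of $W^1_1B^{1+N/q}_{q,1}(\Omega)$.
\end{thm}

When $\Gamma=\emptyset$, a Galilean change of frame allows us to assume that $\int_\Omega x\,dx=0$ and that $v_0$ has mean zero. We do so, and define the angular momentum $\bL$ by $\bL_{ij}=\la v_{0i},x_j\ra-\la v_{0j},x_i\ra$. Thus $\bL=0$ is the orthogonality condition of \cite{So,S15}. When $\Gamma\ne\emptyset$ we put $\bL=0$. We call $\Omega$ \emph{exceptional} if $\Omega=\{x\mid|\Xi x|<1\}$ for an invertible antisymmetric matrix $\Xi$. For $N=2$ these are the discs, and for odd $N$ there are none.

\begin{thm}\label{t:glob}
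Let $\Omega$ be a $B^{1+N/q}_{q,1}$ domain. There are positive constants $\epsilon_0,\gamma,c,C$ such that the following holds for $v_0\in\CJ_q(\Omega)$ with $\epsilon=\|v_0\|_{B^{N/q-1}_{q,1}(\Omega)}\le\epsilon_0$.
\begin{itemize}
\item[\rm(1)] If $\bL=0$, the solution is global, and for a suitable $X$
\[
\int_0^\infty e^{\gamma t}\bigl(\|\pd_tX\|_{B^{1+N/q}_{q,1}}+\|v\circ X\|_{B^{1+N/q}_{q,1}}+\|\pi\circ X\|_{B^{N/q}_{q,1}}\bigr)\,dt\le C\epsilon .
\]
\item[\rm(2)] If $\bL\ne0$, the solution exists on $[0,c|\bL|^{-2}]$. If moreover $\Omega$ is not exceptional, then
\begin{equation}\label{strain}
\int_0^{c|\bL|^{-2}}\|\bD(v)\|_{L_2(\Omega_t)}\,dt\ge C^{-1}.
\end{equation}
\end{itemize}
\end{thm}

Hence, for small data in a domain which is not exceptional, the conclusion of (1) holds if and only if $\bL=0$. In an exceptional domain, $v=\epsilon\Xi x$ and $\pi=\epsilon^2(|\Xi x|^2-1)/2$ form a global solution with $\bD(v)=0$. The next theorem shows that without orthogonality even global existence fails, and that the time $|\bL|^{-2}$ is sharp.

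\begin{thm}\label{t:splash}
For every $N\ge2$ there is a bounded $C^\infty$ domain $\Omega$, with $\Gamma=\emptyset$, having the following property. For all sufficiently small $\epsilon>0$, the solution with $v_0=\epsilon(-x_2,x_1,0,\dots,0)$ ceases to exist at a time $T_*\in[c\epsilon^{-2},C\epsilon^{-2}]$, at which two distinct particles of the free surface collide.
\end{thm}

Since $B^{N/p-1}_{p,1}\subset B^{N/q-1}_{q,1}$ for $p\le q$, Theorem \ref{t:loc} covers the critical spaces $B^{N/p-1}_{p,r}$ with $p<\infty$ and $r=1$. Our last theorem excludes all the others.

\begin{thm}\label{t:ill}
Let $\Omega$ be a bounded $C^\infty$ domain which coincides with $\{x_N>0\}$ near the point $0\in S$. Let $1\le p,r\le\infty$, with $r>1$ or $p=\infty$. Then there are data $v_0^n\in C^\infty(\ol\Omega)\cap\CJ_q(\Omega)$ tending to $0$ in $B^{N/p-1}_{p,r}(\Omega)$ whose solutions exist on $[0,1]$, and whose free surfaces at time $1$ do not converge to $S$ in $C^1$.
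\end{thm}

\begin{remark}
(1) Theorems \ref{t:loc} and \ref{t:glob} apply to every bounded $C^{1,\alpha}$ domain, $\alpha>0$, and to solenoidal data in $L_r$ for any $r>N$. In particular they apply to the bounded domains and the data of \cite{S15}, and by uniqueness they give the same solutions. Theorem \ref{t:ill} applies to $H^{N/2-1}$, and hence to $L_N$.

(2) We do not treat unbounded domains, which the local theorem of \cite{S15} allows, nor the propagation of higher regularity. We also do not decide what happens to a general rotating drop after the time $c|\bL|^{-2}$.
\end{remark}

\section{Maximal $L_1$ regularity for the linearized problem}
We work on the smooth domain $D$. The two parts of $\pd D$ are again called $S$ and $\Gamma$, $n$ is a smooth extension of the outer normal, and $d$ is the distance to $\pd D$. Put
\[
\sigma=N/q,\qquad E_k=B^{\sigma-1+k}_{q,1}(D)\quad(k=0,1,2).
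\]
We use the following standard facts \cite{Tr,Tr2,FR}. The space $E_1$ is an algebra contained in $C(\ol D)$, it is invariant under bi-Lipschitz changes of variables, and $\|u\|_{E_1}^2\le C\|u\|_{E_0}\|u\|_{E_2}$. Since $0<1-\sigma<1/q'$, the space $C_0^\infty(D)$ is dense in $E_0$, and
\begin{equation}\label{int}
E_0=(L_q,W^{-1}_q)_{1-\sigma,1}=(L_q,(W^1_{q'})^*)_{1-\sigma,1},\qquad E_0^*=B^{1-\sigma}_{q',\infty}=(L_{q'},W^1_{q'})_{1-\sigma,\infty}.
\end{equation}
We denote by $\|\cdot\|_*$ the norm of $(W^1_{q'})^*$, in which $E_0$ is compactly embedded. For $s>1/q$ the Laplacian is an isomorphism of $\{z\in B^s_{q,1}\mid z|_{\pd D}=0\}$ onto $B^{s-2}_{q,1}$. Hence the harmonic extension $\CH w$ of $w|_{\pd D}$ defines a bounded operator on $B^s_{q,1}$.

Let $\CM$ be the closure of $C^\infty(\ol D)$ for the norm $\|a\|_{E_1}+\|a\|_{E_0\to E_0}$, where $a$ acts by multiplication. Put $D_j=\{2^{-j-1}<d\le2^{-j}\}$. The next two lemmas are proved in the appendix.

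\begin{lem}\label{l:mult}
\begin{itemize}
\item[\rm(1)] $\CM$ is a Banach algebra, and an element without zeros on $\ol D$ is invertible.
\item[\rm(2)] If $a\in\CM$, $y_0\in\ol D$, $\chi\in C_0^\infty(\R^N)$ and $\chi_r=\chi((\cdot-y_0)/r)$, then $\|\chi_r(a-a(y_0))\|_\CM\to0$ as $r\to0$.
\item[\rm(3)] If $f$ is supported in $\{d\le\rho\}$, then $\|f\|_{E_0}\le C\rho^{1-\sigma}\|f\|_{L_q}$.
\item[\rm(4)] If $\Phi$ is a $C^1$ immersion of $\ol D$ in $\R^N$ and $h\circ\Phi^{-1}$ is locally harmonic, then $\sum_j2^{-j(1-\sigma)}\|\nabla h\|_{L_q(D_j)}\le C\|h\|_{E_1}$.
\item[\rm(5)] $\|\nabla\CH w\|_\CM\le C\|w\|_{E_2}$ and $\|z\nabla\CH w\|_{E_0}\le C\|z\|_{L_\infty}\|w\|_{E_1}$.
\end{itemize}
\end{lem}

To express the divergence condition, let $\CT=\{\varphi\in W^1_{q'}\mid\nabla\varphi\in E_0^*,\ \varphi|_S=0\}$ with the norm $\|\nabla\varphi\|_{E_0^*}$, and let $E_{-1}$ be the closure of $L_q$ in $\CT^*$. We define $\dv:E_0\to E_{-1}$ by $\la\dv z,\varphi\ra=-\la z,\nabla\varphi\ra$. By Green's formula this is the usual divergence if $z\in E_1$ and $z|_\Gamma=0$.

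On a time interval $(0,T)$, let $\BH_T$ be the space of those $H\in L_1E_1$ whose extension by zero to $t\in\R$ satisfies
\[
\|H\|_{\BH_T}=\|H\|_{L_1E_1}+\int_\R\|H(\cdot+s)-H\|_{L_1(\R,L_q)}\,\frac{ds}{|s|^{1+\sigma/2}}<\infty .
\]
Let $\BB_T$ be the space of traces on $S$ of elements of $\BH_T$, with the quotient norm, and put
\begin{alignat*}2
\BE_T&=\{u\in W^1_1E_0\cap L_1E_2\mid u|_\Gamma=0\},&\qquad \|u\|_{\BE_T}&=\|u(0)\|_{E_0}+\|\pd_tu\|_{L_1E_0}+\|u\|_{L_1E_2},\\
\BP_T&=\{\theta\in L_1E_1\mid\theta|_S\in\BB_T\},& \|\theta\|_{\BP_T}&=\|\theta\|_{L_1E_1}+\|\theta|_S\|_{\BB_T},\\
\BG_T&=L_1E_1\cap W^1_1E_{-1},& \|g\|_{\BG_T}&=\|g(0)\|_{E_{-1}}+\|\pd_tg\|_{L_1E_{-1}}+\|g\|_{L_1E_1}.
\end{alignat*}
We set $\BF_T=L_1E_0\times\BG_T\times\BB_T$, and write $\|U\|_T$ for the norm of $U=(u,\theta)$ in $\BE_T\times\BP_T$.

\begin{lem}\label{l:time}
Let $0<T\le T_1$. With constants independent of $T$ we have:
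\begin{itemize}
\item[\rm(1)] $\|\nabla u\|_{\BH_T}+\|u\|_{L_2E_1}\le C\|u\|_{\BE_T}$ and $\|u\|_{\BH_T}\le CT^{(1-\sigma)/2}\|u\|_{\BE_T}$.
\item[\rm(2)] $\|aH\|_{\BH_T}\le C(\|a(0)\|_{E_1}+\|\pd_ta\|_{L_1E_1})\|H\|_{\BH_T}$.
\item[\rm(3)] Restriction to subintervals is uniformly bounded on $\BH_{T_1}$, and $\|H\|_{\BH_T}\to0$ as $T\to0$ for each $H\in\BH_{T_1}$.
\end{itemize}
\end{lem}

Let $\CX$ be the space of maps $\Phi\in E_2\cap C^\infty(D)$ with $\nabla\Phi\in\CM$, normed by $\|\Phi\|_{E_2}+\|\nabla\Phi\|_\CM$. Let $\CU$ be the set of $\Phi\in\CX$ which satisfy $J=\det\nabla\Phi>0$ on $\ol D$ and can be joined, by a path of such maps, to an embedding of class $C^\infty(\ol D)$. The set $\CU$ is open. Its elements need not be injective, which will matter for Theorem \ref{t:splash}. With the cofactor matrix $\CA=J(\nabla\Phi)^{-\top}$ we put
\[
\bD_\Phi(u)=J^{-1}\bigl(\nabla u\,\CA^\top+\CA(\nabla u)^\top\bigr),\qquad\bT_\Phi(u,\theta)=\mu\bD_\Phi(u)-\theta I,
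\]
\[
\CL_\Phi(u,\theta)=\bigl(\pd_t(Ju)-\DV(\bT_\Phi(u,\theta)\CA),\ \dv(\CA^\top u),\ \bT_\Phi(u,\theta)\CA n|_S\bigr).
\]
For $\Phi$ independent of $t$ this is the Stokes operator on $\Phi(D)$, pulled back to $D$. Its coefficients are analytic $\CM$-valued functions of $\nabla\Phi$, and $\dv(\CA^\top u)=\CA:\nabla u$ by Piola's identity. So $\CL_\Phi$ maps $\BE_T\times\BP_T$ to $\BF_T$, and it depends continuously on $\Phi\in\CU$ in the operator norm, uniformly for $T\le T_1$.

\begin{thm}\label{t:mr}
Let $\Phi\in\CU$ and $0<T\le T_1<\infty$. For $(f,g,h)\in\BF_T$ and $u_0\in E_0$ with $g(0)=\dv(\CA^\top u_0)$, the problem
\begin{equation}\label{lp}
\CL_\Phi U=(f,g,h),\qquad u(0)=u_0
\end{equation}
has a unique solution $U=(u,\theta)\in\BE_T\times\BP_T$, and $\|U\|_T\le C(\|u_0\|_{E_0}+\|(f,g,h)\|_{\BF_T})$. The constant is independent of $T$ and locally uniform in $\Phi$.
\end{thm}

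The following lemma controls the lower order terms in the localization.

\begin{lem}\label{l:ehr}
Let $\Phi\in\CU$ and $\eta>0$. For $z\in E_0$, $u\in E_2$, $\theta\in E_1$ and $\bT_\Phi=\bT_\Phi(u,\theta)$,
\begin{multline*}
\|\CA^\top z\|_*+\|\theta\|_{E_0}\le\eta\bigl(\|z\|_{E_0}+\|u\|_{E_2}+\|\theta\|_{E_1}\bigr)\\
+C_\eta\bigl(\|u\|_{E_0}+\|Jz-\DV(\bT_\Phi\CA)\|_{E_0}+\|\dv(\CA^\top z)\|_{E_{-1}}+\|\bT_\Phi\CA n\|_{L_q(S)}\bigr).
\end{multline*}
\end{lem}

\begin{proof}
Otherwise there is a sequence for which the first bracket equals $1$, the second tends to $0$, and the left side is at least $\eta$. Along a subsequence, $u_k\to0$, $\theta_k\to\theta$ and $\CA^\top z_k\to Z$ in the Besov spaces of slightly lower smoothness, with $\theta\in E_1$ and $Z\in E_0$. We show that $\theta=0$ and $Z=0$, which is a contradiction.

Put $B=J^{-1}\CA^\top\CA$. In the limit, $\theta|_S=0$, $Z=-B\nabla\theta$ in $D$, and $\la Z,\nabla\varphi\ra=0$ for all $\varphi\in C^\infty(\ol D)$ vanishing on $S$. In particular $\theta\circ\Phi^{-1}$ is locally harmonic. By Lemma \ref{l:mult} (3), (4), the series $\sum_j1_{D_j}B\nabla\theta$ converges in $E_0$. By H\"older's inequality it also converges in $L_r$, where $1/r=1-\sigma+1/q<1$. Hence $\theta\in W^1_r$ and $\int_DB\nabla\theta\cdot\nabla\varphi=0$ for the same $\varphi$.

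The matrix $B$ is continuous and positive definite on $\ol D$. For such coefficients the Dirichlet problem and the conormal problem are uniquely solvable in $W^1_r$ for all $1<r<\infty$, the latter modulo constants \cite{AQ}. We apply this to $\theta$ cut off near $S$ and near $\Gamma$, respectively; the right-hand sides are then in $C_0^\infty(D)$. This gives $\theta\in W^1_2$, and testing with $\theta$ yields $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mr}]
If $U$ solves the homogeneous problem, so does its primitive in time, whose velocity lies in $W^1_1E_2$. The energy identity shows that this primitive vanishes. This proves uniqueness.

\medskip\noindent\emph{Step 1: $\Phi$ is a smooth embedding.} Replacing $D$ by $\Phi(D)$, we may assume that $\Phi=\id$. We use the following result of \cite{S13}; see also \cite[Sect.~4]{S15}. Let $1<r<\infty$ and $0<\kappa<\pi/2$. There is $\lambda_0\ge1$ such that, for $|\lambda|\ge\lambda_0$, $|\arg\lambda|\le\pi-\kappa$, $f\in L_r$ and $h\in W^1_r$, the problem
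\begin{equation}\label{res}
\lambda w-\DV\bT(w,\vartheta)=f,\quad\dv w=0,\quad\bT(w,\vartheta)n|_S=h|_S,\quad w|_\Gamma=0
\end{equation}
has a unique solution in $W^2_r\times W^1_r$, and
\begin{equation}\label{rese}
\|(\lambda w,|\lambda|^{1/2}\nabla w,\nabla^2w)\|_{L_r}\le C\|(f,|\lambda|^{1/2}h,\nabla h)\|_{L_r}.
\end{equation}
Let $Pf=f-\nabla\psi$ be the Helmholtz projection, where $\psi|_S=0$ and $Pf$ is orthogonal to the gradients of all functions vanishing on $S$. It is symmetric and bounded on $L_r$ and $W^1_r$. By \eqref{int} it is bounded on $E_0$ and $E_0^*$, and $PE_0$ is the kernel of $\dv$.

(a) \emph{The case $g=0$, $h=0$.} By \eqref{rese} the Stokes operator $A$ generates an analytic semigroup on $PL_r$. For $t\le T_1$ the symmetric operator $e^{-tA}P$ maps $L_r$ to $W^k_r$ with norm at most $Ct^{-k/2}$, $k=0,1,2$. By duality and interpolation,
\[
\|e^{-tA}Pf\|_{E_2}\le Ct^{-(1+\sigma)/2}\min\{\|f\|_{L_q},\,t^{-1/2}\|f\|_*\}.
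\]
The minimum may therefore be replaced by $K(t^{-1/2},f)$, where $K$ is the $K$-functional of the couple $(L_q,(W^1_{q'})^*)$. Substituting $s=t^{-1/2}$ and using \eqref{int}, we get
\begin{equation}\label{dpg}
\int_0^{T_1}\|e^{-tA}Pf\|_{E_2}\,dt\le C\int_0^\infty s^{\sigma-1}K(s,f)\,\frac{ds}s\le C\|f\|_{E_0}.
\end{equation}
Next suppose that $z\in PL_q$, $u\in W^2_q$ and $\theta,h\in W^1_q$ satisfy $z-\DV\bT(u,\theta)=f$ and $\bT(u,\theta)n=h$ on $S$. Put $\theta_1=(\mu\bD(u)n-h)\cdot n$. Then $\theta-\theta_1$ vanishes on $S$, so $z+\nabla(\theta-\theta_1)$ is the Helmholtz decomposition of $f+\mu\DV\bD(u)-\nabla\theta_1$. Hence
\begin{equation}\label{red}
\|z\|_{E_0}+\|\theta\|_{E_1}\le C(\|f\|_{E_0}+\|u\|_{E_2}+\|h\|_{E_1}).
\end{equation}
For $u_0$ in the domain of $A$ and $f\in C^1([0,T],L_q)$, Duhamel's formula gives a classical solution. We bound $\|u\|_{L_1E_2}$ by \eqref{dpg}, then $\|\pd_tu\|_{L_1E_0}$ and $\|\theta\|_{L_1E_1}$ by \eqref{red}, and finally $\theta|_S=\mu\bD(u)n\cdot n$ by Lemma \ref{l:time}. Such data are dense, so case (a) is proved.

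(b) \emph{Removal of $h$.} Represent $h$ by an element of $\BH_T$, extended to $\R^N$ in space and by zero in time. Let $h^j$ be its mollification at scale $2^{-j}$ in space and $4^{-j}$ in time, and put $h_0=h^0$, $h_j=h^j-h^{j-1}$. For $j\ge1$ the kernel defining $h_j$ has mean zero, so the description of Besov norms by differences gives
\[
\sum_{j\ge0}2^{j(\sigma-1)}m_j\le C\|h\|_{\BH_T},\qquad m_j=\sum_{i=0,1}4^{-ij}\|\pd_t^i(2^jh_j,\nabla h_j)\|_{L_1(\R,L_q)}.
\]
For each $t$ let $(w_j,\vartheta_j)$ solve \eqref{res} with $\lambda=4^j\lambda_0$, $f=0$ and boundary datum $h_j(t)$. By \eqref{rese} and interpolation, $\|w_j\|_{L_1E_2}+\|h_j\|_{L_1E_1}\le C2^{j(\sigma-1)}m_j$. By \eqref{red} with $z=\lambda w_j$, the same bound holds for $4^j\|w_j\|_{L_1E_0}+\|\vartheta_j\|_{L_1E_1}$. Applying this argument to $4^{-j}\pd_th_j$, we obtain the same bound for $\|\pd_tw_j\|_{L_1E_0}$. Thus $(w,\vartheta)=\sum_j(w_j,\vartheta_j)$ satisfies $\dv w=0$, $\bT(w,\vartheta)n=h$ on $S$, and $\|(w,\vartheta)\|_T\le C\|h\|_{\BH_T}$. Subtracting it reduces the case $g=0$ to (a).

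(c) \emph{Removal of $g$.} Solve $\Delta\psi=g$, $\psi|_S=0$, $\pd_n\psi|_\Gamma=0$. Then $\|\psi\|_{B^{2+\sigma}_{q,1}}\le C\|g\|_{E_1}$. For $F\in E_0^*$ write $F-PF=\nabla\varphi$ with $\varphi\in\CT$. Since $\la\nabla\psi,F\ra=-\la g,\varphi\ra$, we also have $\|\psi\|_{E_1}\le C\|g\|_{E_{-1}}$. Take $\varrho\in C^\infty(\ol D)$ equal to $d$ near $\Gamma$ and to $0$ near $S$, and put
\[
Z=\varrho\nabla\CH\psi,\qquad w=\nabla\psi+\DV(\nabla\varrho\otimes Z-Z\otimes\nabla\varrho).
\]
The field $Z$ vanishes on $\pd D$, and $\Delta Z$ contains at most two derivatives of $\CH\psi$. Hence $\|Z\|_{B^s_{q,1}}\le C\|\psi\|_{B^s_{q,1}}$ for $s>1/q$. The second term of $w$ is divergence free, and on $\Gamma$ it equals minus the tangential gradient of $\psi$. So $\dv w=g$ and $w|_\Gamma=0$. The map $g\mapsto w$ is bounded from $E_1$ to $E_2$ and from $E_{-1}$ to $E_0$, hence from $\BG_T$ to $\BE_T$. Subtracting $w$ completes Step 1.

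\medskip\noindent\emph{Step 2: an a priori estimate.} Let $\Phi\in\CU$. We claim that for sufficiently small $T$
\begin{equation}\label{ap}
\|U\|_T\le C\|\CL_\Phi U\|_{\BF_T}\qquad\text{if }u(0)=0 .
\end{equation}
For $y_0\in\ol D$, Step 1 applies to the affine map $\Phi'(y)=\nabla\Phi(y_0)y$. On functions supported in the ball $B(y_0,r)$, the operator $\CL_\Phi-\CL_{\Phi'}$ has coefficients of the form $\chi_r(a-a(y_0))$ with $a\in\CM$. By Lemma \ref{l:mult} (2), \eqref{ap} holds for such functions if $r$ is small. Cover $\ol D$ by finitely many such balls, and let $\zeta$ be a member of a subordinate partition of unity.

The first component of $\CL_\Phi(\zeta U)-\zeta\CL_\Phi U$ is bounded in $L_1E_0$ by $C(\|u\|_{L_1E_1}+\|\theta\|_{L_1E_0})$. The third is bounded in $\BB_T$ by $C\|u\|_{\BH_T}$. The second is $\CA^\top u\cdot\nabla\zeta$, and $\|\CA^\top\pd_tu\cdot\nabla\zeta\|_{E_{-1}}\le C\|\CA^\top\pd_tu\|_*$ because $\CT\subset W^1_{q'}$. Summing over the partition,
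\[
\|U\|_T\le C\|\CL_\Phi U\|_{\BF_T}+C\|u\|_{\BH_T}+C\int_0^T\bigl(\|\CA^\top\pd_tu\|_*+\|\theta\|_{E_0}\bigr)dt .
\]
Apply Lemma \ref{l:ehr} with $z=\pd_tu$ and small $\eta$, and then Lemma \ref{l:time} (1) with small $T$. This gives \eqref{ap}.

\medskip\noindent\emph{Step 3: conclusion.} Estimate \eqref{ap} is stable under small changes of $\Phi$. It therefore holds uniformly along a path in $\CU$ from a smooth embedding to $\Phi$. The method of continuity now solves \eqref{lp} for $u_0=0$ and small $T$. A general $u_0$ is removed by subtracting the solution of the Dirichlet heat equation with this datum. Its norm in $\BE_T$ is at most $C\|u_0\|_{E_0}$, by the proof of \eqref{dpg}. Finally, Lemma \ref{l:time} (3) allows us to solve successively on short subintervals of $(0,T)$.
\end{proof}

\section{A proof of the local in time theorem}
Let $\Theta:\ol D\to\ol\Omega$ be a diffeomorphism in $E_2$, which we may take to preserve orientation. Choose $\Theta_*\in C^\infty(\ol D)$ close to $\Theta$ in $E_2$. The maps $\Theta_*+s\CH(\Theta-\Theta_*)$, $0\le s\le1$, are $C^1$ close to $\Theta$, hence embeddings. For $s=1$ we obtain $\Phi_0\in\CU$ with the same boundary values, and so the same image, as $\Theta$.

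Composition with a diffeomorphism of class $B^{1+\sigma}_{q,1}$ preserves $B^\sigma_{q,1}$, and by the algebra property it preserves $B^{1+\sigma}_{q,1}$. Since $d\nabla^2\Phi_0$ is bounded, Hardy's inequality shows that $\varphi\mapsto J_0\,\varphi\circ\Phi_0$ is an isomorphism between the spaces $W^1_{q'}$ with zero boundary values. By duality and interpolation, $v_0\mapsto u_0=v_0\circ\Phi_0$ is an isomorphism of $B^{\sigma-1}_{q,1}(\Omega)$ onto $E_0$. It turns the condition $v_0\in\CJ_q(\Omega)$ into $\dv(\CA_0^\top u_0)=0$. Here and below, $J_i$ and $\CA_i$ belong to $\Phi_i$.

We use an extension operator adapted to rigid motions. For any $\Phi_0\in\CU$, the traces of $1,\Phi_{01},\dots,\Phi_{0N}$ are linearly independent, because $\Phi_0$ is an open map on $D$. Let $\ell_0,\dots,\ell_N$ be the dual functionals on $L_2(\pd D)$, and put
\[
\CE w=\CH w+\sum_{i=1}^N\ell_i(w)(\Phi_{0i}-\CH\Phi_{0i}).
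\]
The operator $\CE$ acts on each component, depends only on boundary values, and preserves them. Hence $\CE^2=\CE$. Moreover $\CE\Phi_0=\Phi_0$, $\CE$ is bounded on $E_1$ and from $E_2$ to $\CX$, and Lemma \ref{l:mult} (5) holds for $\CE$. Everything in this section is also valid with $\CH$ in place of $\CE$.

Given an initial map $\Phi_1\in\CU$, we consider the problem
\begin{equation}\label{ale}
\begin{gathered}
\CL_\Phi(u,\theta)+\bigl(\DV(u\otimes\CA^\top(u-\CE u)),0,0\bigr)=0,\\
\Phi(t)=\Phi_1+\int_0^t\CE u\,ds,\qquad u(0)=u_0 .
\end{gathered}
\end{equation}
When $\Phi(t)$ is an embedding, this is \eqref{ns} written for $u=v\circ\Phi$ and $\theta=\pi\circ\Phi$. Indeed, $\pd_t\Phi=u$ on $\pd D$, and
\[
J\,(\pd_tv+\DV(v\otimes v))\circ\Phi=\pd_t(Ju)+\DV(u\otimes\CA^\top(u-\pd_t\Phi)).
\]
To treat large data we use the quantity
\[
[U]_T=\|\pd_tu\|_{L_1E_0}+\|u\|_{L_1E_2}+\|u\|_{L_2E_1}+\|\nabla u\|_{\BH_T}+\|\theta\|_{\BP_T}.
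\]
By Lemma \ref{l:time}, $[U]_T\le C\|U\|_T$, and $[U]_T\to0$ as $T\to0$ for fixed $U$.

\begin{prop}\label{p:loc}
Let $\Phi_1\in\CU$ and $T\le T_1$. There are $\rho,C>0$, independent of $T$ and locally uniform in $\Phi_0$ and $\Phi_1$, with the following property. Let $\dv(\CA_1^\top u_0)=0$, and let $U^*$ solve $\CL_{\Phi_1}U^*=0$ with initial value $u_0$. If $[U^*]_T\le\rho$, then \eqref{ale} has a unique solution $U\in\BE_T\times\BP_T$ with $[U]_T\le2\rho$. It depends Lipschitz continuously on $u_0$, and
\begin{equation}\label{quad}
\|U-U^*\|_T\le C[U^*]_T^2 .
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{ale} as $\CL_{\Phi_1}U=\CN(U)$. For a coefficient $a$ of $\CL_\Phi$ put $a_u=a(\nabla\Phi)-a(\nabla\Phi_1)$. Then $a_u(0)=0$ and $\pd_ta_u=a'(\nabla\Phi)\nabla\CE u$, so $\|a_u\|_{L_\infty\CM}+\|\pd_ta_u\|_{L_1\CM}\le C\|u\|_{L_1E_2}$ when the right side is small. The norm of $\CN(U)$ in $\BF_T$ is bounded by the following quantities:
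\begin{align*}
\|a_u\pd_tu\|_{L_1E_0}&\le C\|u\|_{L_1E_2}\|\pd_tu\|_{L_1E_0},\\
\|a_u\nabla u\|_{\BH_T}+\|a_u\theta\|_{\BP_T}&\le C\|u\|_{L_1E_2}\bigl(\|\nabla u\|_{\BH_T}+\|\theta\|_{\BP_T}\bigr),\\
\|(\pd_ta_u)u\|_{L_1E_0}+\|u\otimes\CA^\top(u-\CE u)\|_{L_1E_1}&\le C\|u\|_{L_2E_1}^2 .
\end{align*}
The second line uses Lemma \ref{l:time} (2). The third uses Lemma \ref{l:mult} (5) and $E_1\subset L_\infty$. Each term is a multilinear expression composed with an analytic function of $\nabla\Phi$, so differences obey the corresponding bounds. Thus $\CN(0)=0$ and, for $[U]_T$ and $[U']_T$ small,
\begin{equation}\label{nl}
\|\CN(U)-\CN(U')\|_{\BF_T}\le C([U]_T+[U']_T)\,[U-U']_T .
\end{equation}
The second component of $\CN(U)$ vanishes at $t=0$. The assertions follow from Theorem \ref{t:mr} and the contraction principle, applied to $U-U^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
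Take $\Phi_1=\Phi_0$, and $T$ so small that $[U^*]_T\le\rho/2$. Then $[U^*]_T\le\rho$ for all nearby data. If $\rho$ is small, the maps $\Phi(t)$ are $C^1$ close to $\Phi_0$ and hence embeddings. So $X=\Phi\circ\Phi_0^{-1}$, $v=u\circ\Phi^{-1}$ and $\pi=\theta\circ\Phi^{-1}$ have the required properties.

For uniqueness, consider any solution in the sense of Definition \ref{d:sol} and a time $t_0$. As at the start of this section, choose an embedding $\Phi_1\in\CU$ with the boundary values of $X(t_0)\circ\Phi_0$, taking $\Phi_1=\Phi_0$ if $t_0=0$. For $t$ near $t_0$,
\[
\Phi(t)=\Phi_1+\CH\bigl((X(t)-X(t_0))\circ\Phi_0\bigr)
\]
is a diffeomorphism onto $\ol{\Omega_t}$. Then $u=v\circ\Phi\in L_1E_2\cap L_2E_1$, $\theta=\pi\circ\Phi\in L_1E_1$ and $\pd_t\Phi=\CH u$, and the equations in \eqref{ale} hold with $\CE=\CH$. The momentum equation gives $\pd_t(Ju)\in L_1E_0$, so $u\in W^1_1E_0$. The boundary condition gives $\theta=\mu n\cdot\CA^{-1}\bD_\Phi(u)\CA n$ on $S$, so $\theta|_S$ lies in the space $\BB$.

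Suppose now that two solutions, together with the boundary values of their maps $X$, agree up to the time $t_0$. They then give two solutions of \eqref{ale} with the same data at $t_0$. On a short interval both satisfy $[U]\le2\rho$, so they coincide there by \eqref{nl} and Theorem \ref{t:mr}.
\end{proof}

\section{Decay properties and a proof of the global in time theorem}
If $\Gamma=\emptyset$, let $\Pi_\Phi$ be the orthogonal projection of $L_2(J\,dy)$ onto the rigid fields $\Xi\Phi+b$, where $\Xi^\top=-\Xi$ and $b\in\R^N$. If $\Gamma\ne\emptyset$, put $\Pi_\Phi=0$. This operator is bounded from $E_0$ to $E_2$, locally uniformly in $\Phi$. We have Korn's inequality
\begin{equation}\label{korn}
\|u\|_{W^1_2}\le C(\|\bD_\Phi(u)\|_{L_2}+\|\Pi_\Phi u\|_{L_2})\qquad(u|_\Gamma=0).
\end{equation}
It follows from the usual inequality on finitely many pieces where $\Phi$ is injective, together with compactness. It is stable under small changes of $\Phi$.

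\begin{lem}\label{l:dec}
Let $\Phi\in\CU$, and let $\CL_\Phi(u,\theta)=0$ on $(0,\infty)$ with $u(0)=u_0$ and $\Pi_\Phi u_0=0$. Then $\|u(t)\|_{E_0}\le Ce^{-ct}\|u_0\|_{E_0}$, locally uniformly in $\Phi$.
\end{lem}

\begin{proof}
By Theorem \ref{t:mr} there is $s\in(0,1/2)$ at which $u$ is differentiable in $E_0$, with $\|\pd_tu(s)\|_{E_0}\le C\|u_0\|_{E_0}$. Applying Theorem \ref{t:mr} to difference quotients, we find that $u\in W^1_1E_2$ on bounded subintervals of $(s,\infty)$, and that $\|u(1)\|_{E_2}\le C\|u_0\|_{E_0}$. In the same way $\|u(k+1)\|_{E_2}\le C\|u(k)\|_{E_0}$ for all $k$.

Since $\Pi_\Phi u$ is conserved, the energy identity and \eqref{korn} give $\|u(t)\|_{L_2}\le Ce^{-ct}\|u_0\|_{E_0}$ for $t\ge1$. Now use $\|u\|_{E_0}\le\eta\|u\|_{E_2}+C_\eta\|u\|_{L_2}$ with small $\eta$. We obtain $\|u(k+1)\|_{E_0}\le\frac12\|u(k)\|_{E_0}+Ce^{-ck}\|u_0\|_{E_0}$, which proves the lemma.
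\end{proof}

Let $\Phi_0\in\CU$, not necessarily injective, and consider \eqref{ale} with $\Phi_1=\Phi_0$. If $\Gamma=\emptyset$, assume that $\int J_0\Phi_0=0$ and that $J_0u_0$ has mean zero. Pair the momentum equation with constants and with the fields $\Xi\Phi$, and use $\pd_tJ=-\dv(\CA^\top(u-\pd_t\Phi))$. This shows that $\int Ju=0$ and $\int J\Phi=0$ for all $t$, and that $\bL=\int J(u\otimes\Phi-\Phi\otimes u)$ is constant. Consequently
\begin{equation}\label{Xi}
\Pi_{\Phi(t)}u(t)=\Xi(t)\Phi(t),\qquad\Xi\,\CI+\CI\,\Xi=\bL,\qquad\CI=\int J\,\Phi\otimes\Phi .
\end{equation}
If $\Gamma\ne\emptyset$, put $\Xi=0$. Define rotations $R(t)$ by $\dot R=\Xi R$, $R(0)=I$, and set
\[
\Psi=R^\top\Phi,\qquad\hat u=R^\top(u-\Xi\Phi).
\]
Since $\CE\Phi(t)=\Phi(t)$, we have $\pd_t\Psi=\CE\hat u$. This identity is the reason for our choice of $\CE$. By \eqref{Xi}, $|\Xi|$ is comparable to $|\bL|$ while $\Psi$ stays near $\Phi_0$.

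\begin{prop}\label{p:glob}
There are $\epsilon_0,\tau_0,C>0$, locally uniform in $\Phi_0$, such that for $\epsilon=\|u_0\|_{E_0}\le\epsilon_0$ the solution of \eqref{ale} exists as long as $\tau=|\bL|^2t\le\tau_0$. It satisfies
\begin{equation}\label{gl}
\|\hat u(t)\|_{E_0}\le C\epsilon,\qquad\int_0^t(\|\hat u\|_{E_2}+\|\theta\|_{E_1})\,ds+\|\Psi(t)-\Phi_0\|_\CX\le C(\epsilon+\tau).
\end{equation}
If $\bL=0$, then $\int_0^\infty e^{\gamma t}(\|u\|_{E_2}+\|\theta\|_{E_1})\,dt\le C\epsilon$ for some $\gamma>0$.
\end{prop}

\begin{proof}
Problem \eqref{ale} is unchanged when $\Phi$ and $u$ are multiplied by a constant rotation. Hence all the preceding constants are uniform for maps in $SO(N)\CV$, where $\CV$ is a small ball about $\Phi_0$. Fix $T_1$ so large that the solution in Lemma \ref{l:dec} satisfies $\|(I-\Pi_{\Phi'})u(T_1)\|_{E_0}\le\frac12\|u_0\|_{E_0}$ for all $\Phi,\Phi'\in SO(N)\CV$. Put $t_k=kT_1$, $u'=u-\Xi\Phi$ and $a_k=\|u'(t_k)\|_{E_0}$.

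Suppose that the solution is defined up to $t_k$, that $\Psi(t_k)$ lies in the concentric ball of half the radius, and that $a_k+|\bL|$ is small. The linear problem with the frozen map $\Phi(t_k)$ and the datum $u(t_k)$ has the solution $\Xi(t_k)\Phi(t_k)+u^*$. Here the first term is stationary with zero pressure, and $u^*$ is the solution of Lemma \ref{l:dec} with datum $u'(t_k)$. By Proposition \ref{p:loc} the solution extends to $[t_k,t_{k+1}]$, and there
\[
u=\Xi(t_k)\Phi(t_k)+u^*+r,\qquad\|r\|_{\BE}\le C(a_k+|\bL|)^2,\qquad\|\Phi(t)-\Phi(t_k)\|_\CX\le C(a_k+|\bL|).
\]
The pressure differs from that of $u^*$ by an error of the same size as $r$. Since
\[
u'(t)=(I-\Pi_{\Phi(t)})\bigl(u^*+r+\Xi(t_k)(\Phi(t_k)-\Phi(t))\bigr),
\]
we obtain $a_{k+1}\le\frac12a_k+C(a_k+|\bL|)^2\le\frac34a_k+C|\bL|^2$. On $(t_k,t_{k+1})$ we also obtain
\[
\|u'\|_{L_\infty E_0}+\|u'\|_{L_1E_2}+\|\theta\|_{L_1E_1}\le C(a_k+|\bL|^2).
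\]
Thus $a_k\le C((3/4)^k\epsilon+|\bL|^2)$, where $|\bL|\le C\epsilon$. Summing over $k$ and using $\pd_t\Psi=\CE\hat u$ gives \eqref{gl}. This closes the induction if $\epsilon_0$ and $\tau_0$ are small. If $\bL=0$, the bounds decay geometrically in $k$.
\end{proof}

If $\Phi_0$ is an embedding, \eqref{gl} shows that $\Phi(t)$ is one too, provided that $\epsilon$ and $\tau$ are small. This proves Theorem \ref{t:glob} except for \eqref{strain}.

\section{Proofs of the results on rotating drops}
Let $\Gamma=\emptyset$ and $\bL\ne0$, and keep the notation of Section 5. Put $\hat\Xi=R^\top\Xi R$. In the rotating frame, $(\Psi,\hat u,\theta)$ satisfies \eqref{ale} with the inertial force
\begin{equation}\label{force}
-J\bigl(2\hat\Xi\hat u+(\pd_t\hat\Xi+\hat\Xi^2)\Psi\bigr)
\end{equation}
on the right side of the momentum equation. By \eqref{Xi}, $\hat\Xi\hat\CI+\hat\CI\hat\Xi=R^\top\bL R$, where $\hat\CI=\int J\,\Psi\otimes\Psi$. Since $|\pd_t\hat\CI|\le C\|\hat u\|_{E_0}$, we have
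\begin{equation}\label{dXi}
|\pd_t\hat\Xi|\le C|\bL|(|\bL|+\|\hat u\|_{E_0}).
\end{equation}
Define
\[
V=\{\phi\in W^1_2(D)\mid\CA_0:\nabla\phi=0,\ \Pi_{\Phi_0}\phi=0\},\qquad a(u,\phi)=\frac\mu2\int J_0\,\bD_{\Phi_0}(u):\bD_{\Phi_0}(\phi).
\]
For a symmetric matrix $M$, let $w[M]\in V$ be the solution of $a(w[M],\phi)=-\int J_0M\Phi_0\cdot\phi$ for all $\phi\in V$. It exists by \eqref{korn}. The field $w[\hat\Xi^2]$ is the stationary Stokes flow driven by the centrifugal force. The next lemma says that it governs the slow motion of the drop.

\begin{lem}\label{l:slow}
Let $\tau=|\bL|^2t\le\tau_0$. If $\phi:[0,t]\to V$ satisfies $\|\phi\|_{W^1_2}\le C_0$ and $\|\pd_s\phi\|_{W^1_2}\le C_0\epsilon$, then
\[
\Bigl|\int_0^ta(\hat u-w[\hat\Xi^2],\phi)\,ds\Bigr|\le CC_0(\epsilon+\tau^2).
\]
\end{lem}

\begin{proof}
We may take $C_0=1$. Pair the momentum equation in the rotating frame with $\phi\in W^1_2\subset E_0^*$, integrate in time, and use \eqref{gl}. The term $\pd_t(J\hat u)$ contributes $O(\epsilon)$. The Coriolis term contributes $O(\epsilon(\epsilon+\tau))$. So does the convective term, because $\|\hat u\|_{E_1}^2\le C\|\hat u\|_{E_0}\|\hat u\|_{E_2}$.

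In the stress term and in the remaining part of \eqref{force} we replace $\Psi$ by $\Phi_0$. By \eqref{gl} and \eqref{dXi} this costs $O((\epsilon+\tau)^2)$. The pressure then drops out because $\CA_0:\nabla\phi=0$, and $\pd_t\hat\Xi$ drops out because $\Pi_{\Phi_0}\phi=0$. What is left is the asserted integral.
\end{proof}

\begin{proof}[Proof of \eqref{strain}]
We first show that $w[\Xi^2]\neq0$ for every antisymmetric $\Xi\ne0$ unless $\Omega$ is exceptional. Suppose that $w[\Xi^2]=0$. Then $\Xi^2x$ minus its rigid projection is orthogonal to all solenoidal fields in $W^1_2(\Omega)$. The projection has the form $\Xi'x$, because the barycenter is $0$. Test fields of compact support show that $\Xi^2x-\Xi'x$ is curl free, so $\Xi'=0$. Hence $\int_{\pd\Omega}|\Xi x|^2\phi\cdot n=0$ for all solenoidal $\phi$.

Every boundary field in $W^{1/2}_2$ with total flux zero is the trace of such a $\phi$. Therefore $|\Xi x|$ is constant on $\pd\Omega$. If $\Xi e=0$ for some $e\ne0$, then $|\Xi x|$ is constant on lines parallel to $e$, hence on $\Omega$, which forces $\Xi=0$. So $\Xi$ is invertible and $\Omega$ is exceptional.

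If $\Omega$ is not exceptional, compactness now gives $a(w[\hat\Xi^2],w[\hat\Xi^2])\ge c|\bL|^4$. By \eqref{dXi}, Lemma \ref{l:slow} applies to $\phi=|\bL|^{-2}w[\hat\Xi^2]$, and it yields
\[
c\tau\le C\int_0^t\|\bD_{\Phi_0}(\hat u)\|_{L_2}\,ds+C(\epsilon+\tau^2).
\]
By \eqref{gl} we may replace $\bD_{\Phi_0}$ by $\bD_\Psi$, with an error $O((\epsilon+\tau)^2)$. Finally $|\bD_\Psi(\hat u)|=|\bD(v)|\circ\Phi$. Fixing first a small $\tau$ and then a small $\epsilon_0$, we obtain \eqref{strain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:splash}]
The drop will contain two weights on thin threads, which the centrifugal force drives into the walls of two cavities.

\emph{The domain.} Write $x=(x_1,x')$. All sets below are symmetric under the reflections $x_k\mapsto-x_k$, $k\ge2$, and the subscript $-$ denotes the mirror image in $x_1=0$. Let $C_+$ and $K_+$ be the cylinders $(1,4)\times\{|x'|<2\}$ and $(2,4)\times\{|x'|<1\}$, with slightly rounded edges. Put $K_0=B(0,6)\setminus(\ol{C_+}\cup\ol{C_-})$. The right face of $K_+$ touches $K_0$, and the contact contains the disc $\Sigma=\{4\}\times\{|x'|<1/2\}$.

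Join $K_+$ to $K_0$ by a neck $Z_+=\{1\le x_1\le2,\ |x'|<r(x_1)\}$ with $0<r\le\delta$. We take $r$ nonincreasing on $[1,3/2]$ and nondecreasing on $[3/2,2]$, so that the neck meets both faces smoothly. Let $\Omega^1=K_0\cup Z_\pm\cup K_\pm$.

Let $D$ be the smooth domain obtained by shortening $K_\pm$ by $1/2$ at their outer ends. Let $\Phi^s$, $0\le s\le1$, be a smooth symmetric family of immersions which stretch the straight parts of these two cylinders by $s/2$ along the $x_1$ axis and fix $K_0\cup Z_\pm$. Then $\Phi^s\in\CU$, $\Phi^s$ is an embedding for $s<1$, and $\Phi^1$ maps the open set $D$ bijectively onto $\Omega^1$. For $z\in\Sigma$ let $y^+(z)$ and $y^-(z)$ be its preimages under $\Phi^1$ on the weight and on the wall, respectively. Put
\[
\mathfrak g(u)=\frac1{|\Sigma|}\int_\Sigma\bigl(u_1(y^+(z))-u_1(y^-(z))\bigr)\,dz .
\]
This functional is bounded on $W^1_2(D)$. It vanishes on the rigid fields $\Xi\Phi^s+b$, since $\Phi^s(y^+)-\Phi^s(y^-)=-\frac12(1-s)e_1$.

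\emph{The gap closes.} Let $Q=\mathrm{diag}(1,1,0,\dots,0)$, and let $w=w[-Q]$ for $\Phi_0=\Phi^1$, regarded as a field on $\Omega^1$. We claim that $\mathfrak g(w)>0$ if $\delta$ is small. In this paragraph and the next, the constants are independent of $\delta$. By symmetry $Qx$ is orthogonal to the rigid motions, so $a(w,\phi)=\int Qx\cdot\phi$ for all solenoidal $\phi\in W^1_2(\Omega^1)$. Also, $w_k$ is odd in $x_k$ and even in the other variables. Put $m=\|\bD(w)\|_{L_2}$. Korn's inequality on $K_0$ and on $K_+$, together with these symmetries, gives a number $\kappa$ such that
\[
\|w\|_{W^1_2(K_0)}+\|w-\kappa e_1\|_{W^1_2(K_+)}\le Cm .
\]
Integrating $\pd_1w_1$ along segments leading into $K_0$ or $K_+$, and $\pd_2w_2$ from the plane $x_2=0$, we get $\|(w_1,w_2)\|_{L_2(Z_+)}\le C(m+|\kappa|)$. As $|Z_+|\le C\delta$, the choice $\phi=w$ yields
\begin{equation}\label{kap}
\frac\mu2m^2=2\kappa\int_{K_+}x_1\,dx+O(m)+O(\delta^{1/2}|\kappa|).
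\end{equation}

Next take $\phi=e_1$ on $K_+$, $\phi=(\zeta(x_1),-\zeta'(x_1)x_2,0,\dots,0)$ on $Z_+$, and $\phi=0$ elsewhere, where the fixed smooth function $\zeta$ is $0$ near $1$ and $1$ near $2$. This field is solenoidal, $\|\bD(\phi)\|_{L_2}\le C\delta^{1/2}$ and $\int Qx\cdot\phi\ge c$. Hence $m\ge c\delta^{-1/2}$. For small $\delta$, \eqref{kap} now gives $\kappa\ge cm^2$, and the trace theorem gives $\mathfrak g(w)\ge\kappa-Cm>0$. We fix such a $\delta$.

For $\Phi_0=\Phi^s$, the map $\phi\mapsto\CA_0:\nabla\phi$ from $W^1_2$ to $L_2$ has a right inverse bounded uniformly in $s$: extend by zero outside $\Phi^s(D)$ and take the gradient of the Newtonian potential. Together with \eqref{korn}, this shows that $w[-Q]$ depends continuously on $s$. So $\mathfrak g(w[-Q])\ge c$ for all $s$ near $1$.

\emph{The collision.} Let $\Omega=\Phi^s(D)$, with $s<1$ close to $1$, and let $v_0=\epsilon\Xi_0x=\epsilon(-x_2,x_1,0,\dots,0)$. Then $|\bL|$ and $\|u_0\|_{E_0}$ are comparable to $\epsilon$. Proposition \ref{p:glob} and Lemma \ref{l:slow} hold with constants independent of $s$, because $\Phi^1\in\CU$. Suppose that $\Phi$ remains an embedding up to the time $t=\tau|\bL|^{-2}$. By uniqueness the solution is then symmetric in $x_k$ for $k\ge3$. So $\Xi=\hat\Xi$ is a multiple of $\Xi_0$, and $\int_0^t\hat\Xi^2=-\omega Q$ with $\omega\ge c\tau$.

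Put $Y=\int_0^t\hat u$. By \eqref{gl}, $\|\CA_0:\nabla Y\|_{L_2}\le C(\epsilon+\tau)^2$. So $Y$ is the sum of an element of $V$, a rigid field, and an error of this size in $W^1_2$. Lemma \ref{l:slow}, with $\phi$ independent of time, shows that the element of $V$ is $\omega\,w[-Q]+O(\epsilon+\tau^2)$. Therefore
\[
\mathfrak g(Y)\ge c\tau-C(\epsilon+\tau^2).
\]
We now fix a small $\tau$, then fix $s$ with $1-s$ much smaller than $\tau$, and let $\epsilon$ be sufficiently small. On $\pd D$ we have $\Psi(t)=\Phi^s+Y$. Hence for some $z\in\Sigma$ the vector $\xi=\Psi(t,y^+(z))-\Psi(t,y^-(z))$ satisfies $\xi_1\ge c\tau$ and $|\xi|\le C\tau$.

Near $y^-(z)$ the domain $D$ is the half-space $x_1>4$, and $\Psi(t)$ is $C\tau$-close to the identity in $C^1$. By the inverse function theorem, $\Psi(t,y^+(z))=\Psi(t,y)$ for a point $y=y^-(z)+\xi+O(\tau^2)$, which lies in $D$ if $\tau$ is small. This contradicts injectivity.

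So there is a first time $T_*\le C\epsilon^{-2}$ at which the immersion $\Phi(T_*)$ is not injective on $\ol D$. As it is a $C^1$ limit of embeddings, two points with the same image must both lie on $\pd D$. By uniqueness no solution exists on $[0,T_*]$. Finally $T_*\ge c\epsilon^{-2}$ by Theorem \ref{t:glob}.
\end{proof}

\section{A proof of the ill-posedness theorem}
We take $D=\Omega$, $\Phi_0=\id$, $\CE=\CH$ and $T=1$. The vector $\pd_1\Phi(1,0)$ is tangent to the free surface at time $1$, and its last component is
\[
b(u)=\int_0^1\pd_1u_N(0,t)\,dt .
\]
We shall find solutions with $\|\Phi-\id\|_{C^1}\le C\delta$ and $|b(u)|\ge c\delta$, where $\delta$ is small and fixed, although their data tend to zero. Their free surfaces then have slope at least $c\delta$ at a point over the flat part of $S$, which proves Theorem \ref{t:ill}. By \eqref{dpg}, the functional $\beta(f)=b(e^{-tA}Pf)$ is bounded on $E_0$.

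\medskip\noindent\emph{The case $r>1$.} Write $x=(x',x_N)$. Take $k_0\in C_0^\infty(\R^{N-1})$ equal to $x_1^2/2$ near $0$, and $\zeta_0,\zeta_1\in C_0^\infty(\R)$ equal to $1$ and to $x_N^2/2$ near $0$, respectively. With $k_1=\pd_1k_0$ put
\[
W=\bigl(-\zeta_1'(x_N)\nabla'k_1-\zeta_0'(x_N)k_0e_1,\ \ \zeta_0(x_N)k_1+\zeta_1(x_N)\Delta'k_1\bigr).
\]
Then $\dv W=0$, $\bD(W)e_N=0$ on $x_N=0$, and $\pd_1W_N(0)=1$. For large $n$ set
\[
w_n=\frac1n\sum_{j=1}^n2^{-jn}W(2^{jn}x),\qquad f_n=-\mu\Delta w_n .
\]
The $l$-th Littlewood--Paley block of $2^{-i}W(2^ix)$ has norm $O(2^{-|l-i|})$ in $B^{1+N/p}_{p,1}(\R^N)$. Hence $\|f_n\|_{B^{N/p-1}_{p,r}}\le Cn^{1/r-1}$ and $\|f_n\|_{E_0}\le C$. The field $w_n$ lies in the domain of $A$, and $Aw_n=f_n$. So $\int_0^1e^{-tA}f_n\,dt=w_n-e^{-A}w_n$, where $\|e^{-A}w_n\|_{E_2}\le C\|w_n\|_{L_q}\to0$. Thus $\beta(f_n)\to1$. By \eqref{quad}, the solution with $v_0^n=\delta f_n$ satisfies $b(u)=\delta\beta(f_n)+O(\delta^2)$, as required.

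\medskip\noindent\emph{The case $p=\infty$, $r=1$.} We first replace $f_n$ by the divergence of a stress of rank one. Let $\zeta$ be smooth, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $F=-\mu\zeta(x_N/\eta)\bD(W)$. Since $\bD(W)e_N=O(x_N)$, we have $\DV F\to-\mu\Delta W$ in $L_q(\R^N_+)$ as $\eta\to0$. By Lemma \ref{l:mult} (3), $\|2^if(2^i\cdot)\|_{E_0}\le C\|f\|_{L_q}$ for $f$ supported in a fixed ball and large $i$. We may therefore fix $\eta$ so that
\[
\beta\Bigl(\DV\frac1n\sum_{j=1}^nF(2^{jn}\cdot)\Bigr)\ge\frac12\qquad\text{for all large }n .
\]
The symmetric tensor $F$ is a finite sum of terms $\pm\phi^2e\otimes e$ with $|e|=1$ and $\phi\in C_0^\infty(\R^N_+)$. Indeed, $4\psi=(\psi+\chi)^2-(\psi-\chi)^2$ when $\chi=1$ on $\supp\psi$. For large $n$ the functions $\phi(2^{jn}\cdot)$ have disjoint supports. So for one of these terms, the function $\varphi=n^{-1/2}\sum_j\phi(2^{jn}\cdot)\in C_0^\infty(\Omega)$ and the tensor $G=\varphi^2e\otimes e$ satisfy
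\begin{equation}\label{G}
\|\varphi\|_{L_\infty}\le Cn^{-1/2},\qquad\|\DV G\|_{E_0}\le C,\qquad|\beta(\DV G)|\ge c .
\end{equation}

We generate this stress by a fast wave. Let $k\perp e$ be a unit vector, let $\Lambda$ be large depending on $n$, and let $\chi=1-\zeta$. Put
\[
\tilde v=2\sqrt{\mu\delta}\,\chi(\Lambda t)e^{-\mu\Lambda^2t}\,(e\,\pd_k-k\,\pd_e)\bigl(\varphi\sin(\Lambda k\cdot x)\bigr),\qquad m(t)=2\mu\Lambda^2\chi(\Lambda t)^2e^{-2\mu\Lambda^2t},
\]
where $\pd_k$ and $\pd_e$ are directional derivatives. The field $\tilde v$ is solenoidal, and $\|\tilde v(0)\|_{B^{-1}_{\infty,1}(\R^N)}\le Cn^{-1/2}$ for large $\Lambda$. Moreover
\begin{equation}\label{wave}
\pd_t\tilde v-\mu\Delta\tilde v+\DV(\tilde v\otimes\tilde v)=\DV(\delta mG+Q),\qquad\|Q(t)\|_{C^i}\le C_n\Lambda^{1+i}e^{-\mu\Lambda^2t}\quad(i\le2),
\end{equation}
with $Q$ supported in $\supp\varphi\times[0,2/\Lambda]$. For the linear terms this holds because $\tilde v$ is the divergence of a multiple of $\varphi\sin(\Lambda k\cdot x)(e\otimes k-k\otimes e)$. The quadratic term $\tilde v\otimes\tilde v$ equals $\delta mG(1+\cos(2\Lambda k\cdot x))$ up to terms of the size of $Q$, and
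\[
\DV\bigl(G\cos(2\Lambda k\cdot x)\bigr)=(2\Lambda)^{-1}\DV\bigl(e\otimes(k\,\pd_e\varphi^2-e\,\pd_k\varphi^2)\sin(2\Lambda k\cdot x)\bigr).
\]

We seek the solution with $v_0^n=\tilde v(0)$ in the form $v=\tilde v+u\circ\Phi^{-1}$, where $u(0)=0$ and $\Phi=\id+\int_0^t\CH u$. Let $U$ and $U'$ lie in a small fixed ball of $\BE_1\times\BP_1$, and put $\nu=\|U-U'\|_1$. Since $\BE_1\subset L_2L_\infty$ and $\CH u$ is harmonic,
\begin{equation}\label{dPhi}
\|\Phi-\Phi'\|_\CX\le C\nu,\qquad\|\Phi-\Phi'\|_{L_\infty}\le C\sqrt t\,\nu,\qquad\|\Phi-\Phi'\|_{C^2(O)}\le C_n\sqrt t\,\nu ,
\end{equation}
where $O\Subset\Omega$ is a neighbourhood of $\supp\varphi$. In particular, for large $\Lambda$ the wave vanishes near $\pd\Omega_t$ at all times. The equation for $U$ is therefore
\[
\CL_\id U=\CN(U)-(\DV\CR(u),0,0),\qquad\CR(u)=\bigl(\tilde v\circ\Phi\otimes u+u\otimes\tilde v\circ\Phi+\delta m\,G\circ\Phi+Q\circ\Phi\bigr)\CA .
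\]

We claim that $\CR(u)-\delta mG$, as a map into $L_1E_1$, has size and Lipschitz constant at most $Cn^{-1/2}+C_n\Lambda^{\sigma-1}$. Put $|a|_\Lambda=\|a\|_{L_\infty}+\Lambda^{-1}\|\nabla a\|_{L_\infty}$. The description of $E_1$ by differences, and interpolation, give
\begin{equation}\label{prod}
\|az\|_{E_1}\le C|a|_\Lambda(\|z\|_{E_1}+\Lambda^\sigma\|z\|_{L_q})\le C|a|_\Lambda(\|z\|_{E_1}+\Lambda\|z\|_{E_0}).
\end{equation}
For large $\Lambda$ we have $|\tilde v\circ\Phi|_\Lambda\le Cn^{-1/2}\Lambda e^{-\mu\Lambda^2t}$ and $|Q\circ\Phi|_\Lambda\le C_n\Lambda e^{-\mu\Lambda^2t}$. By \eqref{dPhi}, the differences for $\Phi$ and $\Phi'$ obey these bounds multiplied by $C(1+\Lambda\sqrt t)\nu$. The second bound in \eqref{prod}, with $u\in L_2E_1\cap L_\infty E_0$, shows that the terms containing $\tilde v$ contribute $Cn^{-1/2}$. The first bound, with $z=1$, shows that $Q$ contributes $C_n\Lambda^{\sigma-1}$. By the last estimate in \eqref{dPhi}, $G$ contributes $C_n\int m\sqrt t\,dt\le C_n\Lambda^{-1}$. This proves the claim.

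Let $U^\flat$ solve $\CL_\id U^\flat=(-\delta m\DV G,0,0)$ with zero initial value. By \eqref{G}, $\|U^\flat\|_1\le C\delta$. Fix a small $\delta$, let $n\to\infty$, and take $\Lambda=\Lambda(n)$ sufficiently large. By \eqref{nl} and the claim, the contraction principle gives a solution with $\|U-U^\flat\|_1\le C\delta^2+o(1)$. As $\Lambda\to\infty$, $m$ tends to the Dirac mass at $0$, so Duhamel's formula gives $b(u^\flat)\to-\delta\beta(\DV G)$. Hence $|b(u)|\ge c\delta$, and the proof is complete.\qed

\appendix
\section{Proofs of Lemmas \ref{l:mult} and \ref{l:time}}
\begin{proof}[Proof of Lemma \ref{l:mult}]
Consider multiplication by $a$ on the functions in $W^1_{q'}$ with zero boundary values. By Hardy's inequality, and by Sobolev's inequality since $q'<N$, its norm is bounded by the right side of
\begin{equation}\label{hardy}
\|a\|_{E_0\to E_0}\le C\bigl(\|a\|_{L_\infty}+\min\{\|d\nabla a\|_{L_\infty},\|\nabla a\|_{L_N}\}\bigr).
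\end{equation}
Duality and \eqref{int} then give \eqref{hardy}.

(1) The algebra property is clear. A character of $\CM$ restricts to a point evaluation on $C^\infty(\ol D)$, and by density it is that evaluation. Gelfand's theorem gives the assertion.

(2) By \eqref{hardy} and $\|a\|_{E_1}\le C\|a\|_{L_q}^{1-\sigma}\|a\|_{W^1_q}^\sigma$, the functions $\chi_r$ are bounded in $\CM$ for $r\le1$. For smooth $a$ the same inequalities give $\|\chi_r(a-a(y_0))\|_\CM\le Cr$. The general case follows by density.

(3) Hardy's inequality gives $\|f\|_{W^{-1}_q}\le C\rho\|f\|_{L_q}$, and we interpolate.

(4) For $y\in D_j$, the interior estimate for harmonic functions bounds $|\nabla h(y)|$ by $C2^j$ times the mean of $|h(y+\xi)-h(y)|$ over $|\xi|<c2^{-j}$. Hence $\|\nabla h\|_{L_q(D_j)}\le C2^j\omega_j$, where $\omega_j$ is the $L_q$ modulus of continuity of $h$ at scale $2^{-j}$. Finally $\sum_j2^{j\sigma}\omega_j\le C\|h\|_{E_1}$.

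(5) We have $\|d\nabla^2\CH w\|_{L_\infty}\le C\|\nabla\CH w\|_{L_\infty}\le C\|w\|_{E_2}$. The first estimate follows from \eqref{hardy}, since $C^\infty(\ol D)$ is dense in $E_2$ and is preserved by $\CH$. For the second, apply (3) on each $D_j$ and sum by (4).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:time}]
(1) Extend $u$ to $\R^N$ in space and by zero in time, and let $u_k$ be its Littlewood--Paley blocks. Put
\[
c_k=2^{k(\sigma-1)}\bigl(\|u_k(0)\|_{L_q}+\|\pd_tu_k\|_{L_1((0,T),L_q)}+4^k\|u_k\|_{L_1((0,T),L_q)}\bigr).
\]
Then $\sum_kc_k\le C\|u\|_{\BE_T}$ and
\[
\|\nabla u_k(\cdot+s)-\nabla u_k\|_{L_1(\R,L_q)}\le C2^{-k\sigma}c_k\min(1,4^k|s|).
\]
Integrating against $|s|^{-1-\sigma/2}ds$ and summing gives the bound for $\nabla u$. The inequality $\|u\|_{E_1}^2\le C\|u\|_{E_0}\|u\|_{E_2}$ gives the bound in $L_2E_1$. It also gives $\|u(\cdot+s)-u\|_{L_1(\R,E_1)}\le C\min(|s|,T)^{1/2}\|u\|_{\BE_T}$, which implies the last assertion.

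(3) The fractional Hardy inequality on the line, applied to the scalar function $\|H(t)\|_{L_q}$, gives
\[
\int_\R\|H(t)\|_{L_q}|t-t_0|^{-\sigma/2}\,dt\le C\|H\|_{\BH_T}
\]
for every $t_0$. Hence multiplication by $1_{t>t_0}$ is uniformly bounded. The convergence to zero is clear for $H\in C^1([0,T_1],E_1)$, and such functions are dense.

(2) The estimate is clear if $a$ does not depend on $t$. In general we write $aH=a(0)H+\int_0^T\pd_sa(s)\,1_{t>s}H\,ds$ and use (3).
\end{proof}

\end{document}
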